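\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp stability for sets with few special directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghidelli, Kiss and Somlai proved that a subset of $\Fp^2$ which is exactly equidistributed in all but $c\sqrt p/\log p$ directions is a union of parallel lines, or an affine image of a triangle or of its complement. We remove the exactness. For fixed $k$ and large $p$, suppose that the line counts outside $k$ directions have root-mean-square error $\Delta\le c\sqrt{p/k}$. Then the set differs from one of these examples in at most $20\Delta p^{3/2}$ points, and in at most $4\Delta^2p$ points after a correction by whole lines. The threshold $\sqrt{p/k}$ is optimal up to a constant factor. Errors $\Delta\le c$ are allowed in the whole range $k\le cp/\log p$.
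\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. A direction of $\Fp^2$ is \emph{special} for $S\subseteq\Fp^2$ if the lines of that direction do not all meet $S$ in the same number of points. Given a set $D$ of directions, we call a line a \emph{$D$-line} if its direction belongs to $D$, and we put
\[
 \eps_D(S)=\frac1{p^3}\sum_{L\text{ not a $D$-line}}
 \Bigl(|S\cap L|-\frac{|S|}p\Bigr)^2 .
\]
Thus $\eps_D(S)=0$ exactly when $D$ contains every special direction. If $D\ne\emptyset$ and the line counts outside $D$ have root-mean-square error $\Delta$, then $\eps_D(S)\le\Delta^2/p$. For comparison, a random set has $\Delta$ close to $\sqrt p/2$.

By the theorem of R\'edei and Megyesi \cite{redei}, a set of $p$ points which is not a line has at least $(p+3)/2$ special directions. Ghidelli \cite{ghidelli} began the study of larger sets. Kiss and Somlai \cite{KS} showed that a set with at most three special directions is a union of parallel lines, or an affine image of the triangle $\{(x,y):0\le y<x\le p-1\}$ or of its complement. Adriaensen, Sz\H onyi and Weiner \cite{ASW} asked whether every fixed number $k\ge4$ of special directions is impossible for large $p$. Ghidelli, Kiss and Somlai \cite{GKS} proved this, uniformly for
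\[
 4\le k\le\frac{\sqrt p}{8(2+\log p)}.
\]
Wang \cite{Wang} classified the case $k=4$ for all primes. Further work on equidistributed directions can be found in \cite{ACW}.

The proof in \cite{GKS} starts from the fact that the line counts are polynomials of small degree modulo $p$. That fact is lost as soon as the counts outside $D$ are allowed any error. Our main result shows that the classification nevertheless survives errors of the same order as those of a random set. No assumption is made on $|S|$. All $L^2$-norms are normalized, so that $\|f\|^2=\E|f|^2$.

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a function $p_0(k)$ with the following property. Let $D$ be a set of $k$ directions, where $1\le k\le cp/\log p$. Let $S\subseteq\Fp^2$, and suppose that $\eps=\eps_D(S)$ satisfies one of the conditions
\begin{equation}\label{eq:hyp}
 \text{\rm(i) }\ \eps\le\frac ck\ \text{ and }\ p\ge p_0(k),\qquad
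 \text{\rm(ii) }\ \eps\le c^k,\qquad
 \text{\rm(iii) }\ \eps\le\frac cp .
\end{equation}
Then there are a set $S_0$ with at most three special directions, all in $D$, and an integer combination $h$ of characteristic functions of $D$-lines, such that
\[
 |S\mathbin\triangle S_0|\le20\sqrt\eps\,p^2
 \qquad\text{and}\qquad
 \|\one_S-\one_{S_0}-h\|^2\le4\eps .
\]
\end{theorem}

\begin{remark}
Section~\ref{sec:examples} shows that the theorem is sharp. The factor $\sqrt\eps$ has the right order. The second inequality can fail for $\eps\le C/k$, and the first for $\eps\le C(\log k)^2/k$, where $C$ is absolute. The case $\eps=0$ says that no set has exactly $k$ special directions for $4\le k\le cp/\log p$, which contains the theorem of \cite{GKS} for large $p$.
\end{remark}

Theorem~\ref{thm:main} is an analogue of the theorem of Friedgut, Kalai and Naor \cite{FKN} for coordinates which are only pairwise independent. Its main step concerns all integer-valued functions, for which special directions and $\eps_D$ are defined using sums over lines.

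\begin{theorem}\label{thm:rounding}
There are $c>0$ and $p_0(k)$ with the following property. Let $D$ be a set of $k$ directions, where $1\le k\le cp$. If $f\colon\Fp^2\to\Z$ and $\eps=\eps_D(f)$ satisfies one of the conditions \eqref{eq:hyp}, then there is $g\colon\Fp^2\to\Z$ with all its special directions in $D$ and $\|f-g\|^2\le4\eps$.
\end{theorem}

Sections~\ref{sec:sums} and~\ref{sec:projection} contain the estimates needed for exactly equidistributed functions. In Section~\ref{sec:few} we prove Theorem~\ref{thm:rounding} under (i) and (ii). Repeated differencing gives only the exponentially small threshold (ii). To reach $c/k$, we use the recent Szemer\'edi--Trotter theorem over $\Fp$ to exclude approximate solutions of intermediate size, and then move a solution continuously in a nilmanifold model. Condition (iii) is treated with algebraic curves in Section~\ref{sec:many}. Theorem~\ref{thm:main} follows in Section~\ref{sec:moment} from a stable form of the variance comparison of \cite{GKS}.

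Our proof gives no bound for $p_0(k)$, and it does not settle the following two questions.

\begin{question}
Can the assumption $p\ge p_0(k)$ be dropped from condition (i)?
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} hold for all $k\le cp$?
\end{question}

\section{Exponential-sum and variance estimates}\label{sec:sums}

Implied constants are absolute. Since $1\le k\le cp$, taking $c$ small lets us assume that $p$ exceeds any given absolute constant.

Write $e(x)=\exp(2\pi ix)$ and $e_p(t)=e(t/p)$. For a unimodular function $\phi$ on a probability space, put
\[
 \sigma(\phi)=\min_{|\lambda|=1}\|\phi-\lambda\|=(2-2|\E\phi|)^{1/2}.
\]
Then $\sigma(\phi\psi)\le\sigma(\phi)+\sigma(\psi)$. We have $4|x|\le|e(x)-1|\le2\pi|x|$ for $|x|\le1/2$. Hence
\begin{equation}\label{eq:lift}
 \begin{gathered}
 \sigma(e(w))^2\le4\pi^2\Var w\quad\text{for every real }w,\\
 \text{every $\phi$ equals $e(w)$ for some real $w$ with }\Var w\le\sigma(\phi)^2/16 .
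 \end{gathered}
\end{equation}
If $w$ is integer-valued and $n$ is an integer nearest to $\E w$, then $|w-\E w|\ge|n-\E w|$ everywhere, and so
\begin{equation}\label{eq:integer}
 \E|w-n|\le\E(w-n)^2\le2\Var w .
\end{equation}

\begin{theorem}[Weil \cite{Weil}]\label{thm:weil}
If $P\in\Fp[t]$ has degree $d$ with $1\le d<p$, then $|\E\,e_p(P)|\le(d-1)/\sqrt p$.
\end{theorem}

In particular, $\sigma(e_p(P))\ge1$ whenever $1\le\deg P\le\sqrt p/2$. The same holds for polynomials in two variables: after a linear change of variables, such a polynomial has full degree on every horizontal line.

\begin{proposition}\label{prop:variance}
If $c$ is small enough, then the following holds for $4\le j\le cp/\log p$. Let $P\in\Fp[t]$ be nonconstant of degree at most $j$, and let $w$ be real with $e(w)=e_p(P)$. Then $\Var w\ge0.3/j$.
\end{proposition}

\begin{proof}
The squared distance from $x$ to $\Z$ equals $\frac1{12}+\sum_{n\ne0}\frac{(-1)^n}{2\pi^2n^2}e(nx)$. If $j\le\sqrt p/25$, we apply this to $x=w-\E w$, and Theorem~\ref{thm:weil} gives
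\[
 \Var w\ge\frac1{12}-\frac1{150}-\frac1{6p^2}\ge0.075 .
\]

Now let $j>\sqrt p/25$. By \eqref{eq:lift} it suffices to prove $\sigma(e_p(P))^2\ge40/j$, so suppose that this fails. We have $\E_a|\E_te_p(aP(t))|^2\le j/p$, so some $a$ has $\sigma(e_p(aP))\ge1$. Passing from $a$ to $a+1$ increases $\sigma(e_p(aP))$ by less than $\sqrt{40/j}$. Replacing $P$ by a multiple, we may therefore assume that $40/j\le\sigma(e_p(P))^2\le160/j$. Put
\[
 \psi=\frac{e_p(P)}{\E\,e_p(P)}-1,\qquad \eta=\E|\psi|^2 .
\]
Then $\E\psi=0$, $|\psi|\le3$, $|1+\psi|^2=1+\eta$ and $40/j\le\eta\le200/j$.

Let $m=20j$, and let $Q_1,\dots,Q_m$ be independent uniform polynomials of degree at most $3$. The values of each $Q_i$ are $4$-wise independent. Put $\Psi_s=\prod_{i\le s}(1+\psi\circ Q_i)$, so that $|\Psi_s|=O(1)$. Call a polynomial $Q$ of degree at most $3$ \emph{marked} if $|T(Q)|\ge\eta/2$, where
\[
 T(Q)=\E_t\,(\Psi_m(t)-1)\overline{\psi(Q(t))}.
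\]
This is the thresholding test familiar from sparse recovery. The set of marked polynomials is determined by $\sum_iP\circ Q_i$, so there are at most $p^{3j+1}$ possibilities for it.

The number $T(Q_i)$ is an average of $p$ pairwise independent terms with mean $\eta$ and second moment $O(\eta)$. By Chebyshev's inequality, $Q_i$ is unmarked with probability $O(j/p)\le0.1$. Hence, with probability at least $0.8$, at least $10j$ of the $Q_i$ are marked.

Next fix a nonconstant $Q$, and note that $\E_t|\psi(Q(t))|^2\le3\eta$. We have $\operatorname{Re}T(Q)=\sum_{s\le m}X_s$, where
\[
 X_s=\sum_tY_t,\qquad
 Y_t=\frac1p\operatorname{Re}\bigl(\Psi_{s-1}(t)\overline{\psi(Q(t))}\,\psi(Q_s(t))\bigr).
\]
Condition on $Q_1,\dots,Q_{s-1}$. The $Y_t$ are then $4$-wise independent with mean zero, $|Y_t|=O(1/p)$, and $\sum_t\E Y_t^2\le v$ for a fixed $v=O(\eta^2/p)$. Let $B=\eta/(16\log p)$. For small $c$ we have $|Y_t|\le B$ and $v/B^2=O((\log p)^2/p)\le1$.

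If $|X_s|>2B$, then $\sum_{t\ne t'}Y_tY_{t'}>2B^2$ or $\sum_tY_t^2>2B^2$. The latter implies $\sum_{t\ne t'}Y_t^2Y_{t'}^2>2B^4$. The first off-diagonal sum has second moment at most $2v^2$, and the second has mean at most $v^2$. Therefore
\[
 \PP(|X_s|>2B)\le v^2/B^4 .
\]
By Cauchy--Schwarz, the truncation $X_s'=X_s\one_{|X_s|\le2B}$ has $|\E X_s'|\le v^{3/2}/B^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E\exp(\pm X_s'/2B)\le\exp(v/B^2)$. Applying these conditional estimates for $s=1,\dots,m$ gives
\[
 \PP\Bigl(|\operatorname{Re}T(Q)|\ge\frac\eta4\Bigr)
 \le\frac{mv^2}{B^4}+2\exp\Bigl(-2\log p+\frac{mv}{B^2}\Bigr)=O(p^{-2/3}),
\]
because $mv/B^2=O(c\log p)$. The imaginary part is treated in the same way. Thus, with probability at least $0.9$, the marked polynomials have density at most $p^{-1/2}$.

Consequently, with probability at least $0.7$, at least $10j$ of the $Q_i$ lie in one of at most $p^{3j+1}$ fixed sets of density at most $p^{-1/2}$. But this event has probability at most $p^{3j+1}2^{20j}p^{-5j}<0.7$, a contradiction.
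\end{proof}

\section{Projection functions}\label{sec:projection}

\subsection{The orthogonal decomposition}
For each direction $d$, fix a nonzero linear form $\ell_d$ which is constant on the lines of direction $d$. For a real function $f$ on $\Fp^2$ and a line $L$, write $f(L)=\sum_{z\in L}f(z)$, and define
\[
 \pi_{d,f}(t)=f(\{\ell_d=t\}),\qquad f_d=\frac{\pi_{d,f}}p-\E f .
\]
Summing over the lines through a point gives
\begin{equation}\label{eq:decomposition}
 f=\E f+\sum_df_d\circ\ell_d .
\end{equation}
The forms $\ell_d$ are pairwise independent, so the summands are orthogonal; compare \cite[Sections 3 and 6]{GKS}. Hence $\eps_D(f)=\sum_{d\notin D}\Var f_d$. This is the squared distance from $f$ to the space of functions whose special directions lie in $D$.

Let $\Lambda_D$ be the group of integer-valued functions in that space. For $k=|D|\ge1$, it contains the integer constants and the characteristic functions of the $D$-lines. Orthogonality also gives
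\begin{equation}\label{eq:linesums}
 \|f\|^2-\eps_D(f)\le\frac1{p^3}\sum_{D\text{-lines }L}f(L)^2\le\|f\|^2+k(\E f)^2 .
\end{equation}

\subsection{Reduction modulo $p$}
Following \cite{ASW}, a direction $d$ is \emph{mod-special} for $g\colon\Fp^2\to\Z$ if $\pi_{d,g}$ is nonconstant modulo $p$. We recall the degree bound with its short proof.

\begin{lemma}[\cite{KS,ASW}]\label{lem:degree}
If $g$ has at most $j$ mod-special directions, where $2\le j\le p$, then every $\pi_{d,g}$ agrees modulo $p$ with a polynomial of degree at most $j-2$.
\end{lemma}

\begin{proof}
Let $0\le s\le p-j$. The sum $\sum_zg(z)\ell(z)^s$ is a form of degree $s$ in the coefficients of $\ell$. It vanishes in at least $p+1-j$ directions, and hence identically. Thus $\sum_t\pi_{d,g}(t)t^s\equiv0$ for all these $s$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $k\le cp/\log p$, and let $g\in\Lambda_D$ satisfy $\Var g<0.3$. Then either $g$ has no mod-special direction, or it has exactly three and their projection functions are linear modulo $p$.
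\end{proposition}

\begin{proof}
Let $j$ be the number of mod-special directions. Some direction is non-special, so $p\,\E g\in\Z$. By Lemma~\ref{lem:degree}, $j\notin\{1,2\}$, and each mod-special $d$ has $e(g_d)=e_p(P_d)$ with $1\le\deg P_d\le j-2$. If $j\ge4$, then \eqref{eq:decomposition} and Proposition~\ref{prop:variance} give $\Var g\ge0.3$.
\end{proof}

\section{The case of few directions}\label{sec:few}

In this section $1\le k\le\sqrt p/2$, and $\ell_1,\dots,\ell_k$ are the forms belonging to $D$.

\subsection{An incidence estimate}

\begin{theorem}[Lewko \cite{Lewko}; Miao and Xie \cite{MX}]\label{thm:ST}
Any $m$ points and $n$ lines in $\Fp^2$ have $O\bigl((mn)^{2/3}+m+n+mn/p\bigr)$ incidences.
\end{theorem}

\begin{proposition}\label{prop:sparse}
There is an absolute constant $0<\kappa\le1/2$ with the following property. If $w\colon\Fp^2\to\Z$ and $\|w\|^2\le\kappa/k$, then $\|w-h\|^2\le4\eps_D(w)$ for some integer combination $h$ of characteristic functions of $D$-lines.
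\end{proposition}

\begin{proof}
Subtracting such an $h$ does not change $\eps_D(w)$, so we may assume that $h=0$ minimizes $\|w-h\|$. Comparison with $h=\pm\one_L$ gives $|w(L)|\le p/2$ for every $D$-line $L$. Let $Q=\sum_zw(z)^2=\beta p^2$, and assume that $Q\ne0$. By \eqref{eq:linesums}, it is enough to show that
\begin{equation}\label{eq:goal}
 \sum_{D\text{-lines }L}w(L)^2\le\tfrac34\,pQ .
\end{equation}
Let $\tau$ be a small absolute constant. We split the $D$-lines into three classes.

The lines with $|w(L)|\le Q/(\tau p)$ contribute at most $(k\beta/\tau^2)\,pQ$.

Let $b$ be the number of lines with $|w(L)|>\tau p$. Since $|\E w|\le\beta$, the sum in \eqref{eq:goal} is at most $2pQ$ by \eqref{eq:linesums}. Hence $b\le2Q/(\tau^2p)$. If $\nu(z)$ of these lines pass through $z$, then $\sum_z\nu(z)(\nu(z)-1)\le b^2$. Using $\nu\le1+(\nu-1)_+$ and Cauchy--Schwarz, we bound their contribution by
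\[
 \frac p2\sum_z|w(z)|\nu(z)\le\frac p2\bigl(Q+b\sqrt Q\bigr)
 \le\Bigl(\frac12+\frac{\sqrt\beta}{\tau^2}\Bigr)pQ .
\]

Each remaining line satisfies $r<|w(L)|\le2r$ for some $r=2^iQ/(\tau p)<\tau p$ with $i\ge0$. Suppose that $n\ge1$ lines belong to a given $r$. Let $I_t$ be the number of their incidences with $U_t=\{|w|\ge t\}$. Then $nr\le\sum_{t\ge1}I_t$ and $|U_t|\le Q/t^2$. Put $T=\sqrt{kQ/n}$. For $t\le T$ we use Theorem~\ref{thm:ST}. For $t>T$ we use $I_t\le k|U_t|$ and $\sum_{t>T}|U_t|\le Q/T$. This gives
\[
 nr=O\bigl((Qn)^{2/3}+Q+Qn/p+\sqrt{kQn}\bigr).
\]
As $Q/p\le\tau r$, the third term is absorbed by the left side. Therefore $nr^2=O(Q^2/r+Qr+kQ)$. Summing over $r$, the remaining lines contribute $O(\tau pQ+kQ\log p)$.

Choosing first $\tau$ and then $\kappa$ small enough proves \eqref{eq:goal}.
\end{proof}

\subsection{Approximate solutions modulo one}
For a tuple $\Phi=(\phi_1,\dots,\phi_k)$ of unimodular functions on $\Fp$, define its \emph{size} and \emph{defect} by
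\[
 N(\Phi)=\Bigl(\sum_i\sigma(\phi_i)^2\Bigr)^{1/2},\qquad
 \partial(\Phi)=\sigma\Bigl(\prod_i\phi_i\circ\ell_i\Bigr).
\]
Both are subadditive under componentwise multiplication. By \eqref{eq:lift} and pairwise independence, $\partial(\Phi)\le2N(\Phi)$. We call $\Phi$ \emph{exact} if $\partial(\Phi)=0$. For the rest of this section, put
\[
 \eta=\frac1{100}\sqrt{\frac\kappa{2k}}\le\frac1{200}.
\]

\begin{corollary}\label{cor:gap}
If $N(\Phi)\le100\eta$, then $N(\Phi)\le5\partial(\Phi)$.
\end{corollary}

\begin{proof}
Abbreviate the two quantities to $N$ and $\partial$. By \eqref{eq:lift}, write $\phi_i=e(w_i)$ so that $v=\sum_iw_i\circ\ell_i$ has variance at most $N^2/16$. Also write $e(v)=e(u)$ with $\Var u\le\partial^2/16$. The function $w=v-u$ is integer-valued, and $\Var w\le9N^2/16$. After adding an integer to $u$, we have $\|w\|^2\le\kappa/k$ by \eqref{eq:integer}.

Since $\eps_D(w)=\eps_D(u)\le\partial^2/16$, Proposition~\ref{prop:sparse} gives $h$ with $\|w-h\|\le\partial/2$. Now $v-h=\sum_iw_i'\circ\ell_i$ with $e(w_i')=\phi_i$, and
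\[
 \sum_i\Var w_i'=\Var(u+w-h)\le(3\partial/4)^2 .
\]
Hence $N\le3\pi\partial/2$ by \eqref{eq:lift}.
\end{proof}

The next lemma is a quantitative form of the standard test for polynomial phases; see \cite{AKKLR,ET}.

\begin{lemma}\label{lem:crude}
For every $\Phi$ there is an exact tuple $X$ with $N(\Phi\overline X)\le100^k\partial(\Phi)$.
\end{lemma}

\begin{proof}
Let $\Delta_h\phi(t)=\phi(t+h)\overline{\phi(t)}$, and let $d_n(\phi)$ be the minimum of $\sigma(\phi\,e_p(-P))$ over $\deg P\le n$. We first show that
\begin{equation}\label{eq:integrate}
 d_n(\phi)\le9\rho,\qquad\text{where }\rho=\E_h\,d_{n-1}(\Delta_h\phi)\text{ and }1\le n\le k .
\end{equation}
Since $d_n\le\sqrt2$, we may assume that $\rho<1/6$. The identity
\[
 \Delta_{h+h'}\phi(t)=\Delta_h\phi(t+h')\,\Delta_{h'}\phi(t)
\]
shows that $d_{n-1}(\Delta_h\phi)$ is subadditive in $h$. It is therefore at most $2\rho$ for every $h$. Let $P_h$ attain it. The phase of $P_{h+1}(t)-P_h(t+1)-P_1(t)$ has $\sigma\le6\rho<1$, so this polynomial is constant by Theorem~\ref{thm:weil}.

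Choose $G$ of degree at most $n$ with $G(t+1)-G(t)=P_1(t)$. By induction, $P_h(t)-G(t+h)+G(t)$ is constant for every $h$. Thus $\psi=\phi\,e_p(-G)$ satisfies $|\E\Delta_h\psi|\ge1-2\rho^2$ for every $h$. Its normalized Fourier coefficients satisfy $\sum|\widehat\psi|^2=1$ and $\sum|\widehat\psi|^4=\E_h|\E\Delta_h\psi|^2$. So one of them has modulus at least $1-2\rho^2$. This gives $d_1(\psi)\le2\rho$ and proves \eqref{eq:integrate}.

Differencing $\prod_j\phi_j\circ\ell_j$ once along each $\ker\ell_j$ with $j\ne i$ removes all factors except the $i$th. Hence every $(k-1)$-fold difference of $\phi_i$ has $\sigma\le2^{k-1}\partial(\Phi)$. By \eqref{eq:integrate}, $d_{k-1}(\phi_i)\le18^{k-1}\partial(\Phi)$. Let $R_i$ attain this minimum, and put $X=(e_p(R_i))_i$. Then
\[
 \partial(X)\le(1+k18^{k-1})\partial(\Phi).
\]
If the right side is less than $1$, then $\sum_iR_i\circ\ell_i$ is constant by Theorem~\ref{thm:weil}, and $X$ is as required. Otherwise the constant tuple works, because $N(\Phi)\le\sqrt{2k}$.
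\end{proof}

\subsection{Polynomial orbits on nilmanifolds}
To remove the exponential loss we use two known results. A \emph{polynomial orbit} on a filtered nilmanifold $M=G/\Gamma$ is a sequence $n\mapsto g(n)\Gamma$, where $g\colon\Z\to G$ is polynomial with respect to the filtration. The first result is the periodic form of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}.

\begin{theorem}[Candela and Szegedy {\cite[Theorem 1.7]{CS}}]\label{thm:inverse}
For $k\ge1$ and $\gamma>0$ there are a finite set of filtered nilmanifolds and constants $C,\theta>0$ with the following property. If $f\colon\Fp\to\mathbb C$ satisfies $|f|\le1$ and $\|f\|_{U^{k+1}}\ge\gamma$, then $|\E_tf(t)\overline{F(x(t))}|\ge\theta$ for some $p$-periodic polynomial orbit $x$ on one of these nilmanifolds and some $C$-Lipschitz function $F$ with $|F|\le1$.
\end{theorem}

\begin{theorem}[Leibman \cite{Leibman}]\label{thm:leibman}
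Let $x$ be a polynomial orbit on $G/\Gamma$. Along some infinite arithmetic progression, $x$ is equidistributed with respect to the $H$-invariant probability measure on a closed orbit of a connected closed subgroup $H\le G$.
\end{theorem}

\begin{proposition}\label{prop:connected}
If $p\ge p_0(k)$ and $\partial(\Phi)\le\eta$, then there is an exact tuple $X$ with $N(\Phi\overline X)\le100\eta$.
\end{proposition}

\begin{proof}
Fix $k$, and suppose that there are counterexamples $(D,\Phi)$ for a sequence of primes tending to infinity. We pass to subsequences freely. Multiplying $\phi_1$ by a constant, we may assume that $\E\prod_i\phi_i\circ\ell_i$ is real and at least $1-\eta^2/2$.

\emph{Step 1: a nilmanifold model.}
Let $\gamma=\eta^2/(8k)$. For each $i$ there are a $p$-periodic polynomial orbit $x_i$ on a nilmanifold $M_i$ and a function $F_i$ on $M_i$ such that
\[
 |F_i|\le1,\qquad\|\phi_i-F_i\circ x_i\|_{U^{k+1}}\le\gamma .
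\]
Here $M_i$ lies in a finite set independent of $p$, and the Lipschitz constant of $F_i$ is bounded. This is the usual energy decrement. Start from the approximation $0$. While the error is too large, Theorem~\ref{thm:inverse} supplies a function $F\circ x$ whose inner product with the error is real and at least a fixed $\theta>0$. Add $\theta F\circ x$ to the approximation and project the values onto the unit disc. The squared $L^2$-error drops by at least $\theta^2$, so the process stops after boundedly many steps. We take for $M_i$ the product of the nilmanifolds used.

By the Arzel\`a--Ascoli theorem we may assume that $M_i$ and $F_i$ do not depend on $p$, at the cost of replacing $\gamma$ by $2\gamma$. We may also assume that the distribution of
\[
 x(z)=\bigl(x_i(\ell_i(z))\bigr)_i\in M=\prod_iM_i,\qquad z\in\Fp^2,
\]
converges weakly to a measure $\nu$, with marginals $\nu_i$. The coordinates are pairwise independent under $\nu$.

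Every measurable unimodular function on $M_i$ is an $L^2(\nu_i)$-limit of continuous unimodular functions, as one sees by approximating its argument. Choose a continuous unimodular $\omega_i$ with $\int\bigl|F_i-|F_i|\omega_i\bigr|\,d\nu_i\le\gamma$, and put $\phi_i'=\omega_i\circ x_i$. For $I\subseteq\{1,\dots,k\}$ let
\[
 W_I=\prod_{i\in I}\phi_i'\circ\ell_i\prod_{i\notin I}\phi_i\circ\ell_i,\qquad
 r_I=\prod_{i\in I}|F_i|\circ x_i\circ\ell_i .
\]
The generalized von Neumann inequality \cite{Tao} states that $|\E\prod_if_i\circ\ell_i|\le\|f_j\|_{U^{k+1}}$ if $|f_i|\le1$ for all $i\ne j$. Replacing one factor at a time, we obtain for large $p$
\[
 \operatorname{Re}\E\,r_IW_I\ge1-\eta^2/2-4k\gamma=1-\eta^2 .
\]
For $|W|=1$ and $0\le r\le1$ we have $1-\operatorname{Re}W\le2(1-r\operatorname{Re}W)$. Hence $\|W_I-1\|\le2\eta$ for every $I$.

Let $\Theta_I$ be the tuple with entries $\phi_i\overline{\phi_i'}$ for $i\in I$ and $1$ elsewhere. Then $\partial(\Theta_I)=\sigma(W_\emptyset\overline{W_I})\le4\eta$. In particular each entry has $\sigma\le4\eta$. If $N(\Theta_I)\le20\eta$, then adding one index to $I$ gives a tuple of size at most $24\eta$, and hence at most $20\eta$ by Corollary~\ref{cor:gap}. By induction, the tuple $\Phi'=(\phi_i')_i$ satisfies
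\begin{equation}\label{eq:model}
 N(\Phi\overline{\Phi'})\le20\eta,\qquad\partial(\Phi')\le2\eta .
\end{equation}

\emph{Step 2: the limit is connected.}
Write $M=G/\Gamma$, with filtration $(G_j)$. The polynomial orbits form a compact subset of $M^\Z$. Indeed, successive right multiplications by sequences $\gamma_j^{\binom nj}$ with $\gamma_j\in\Gamma\cap G_j$ move all Taylor coefficients into a fixed compact set.

For independent uniform $z,z'\in\Fp^2$, the sequence $n\mapsto x(z+nz')$ is a random polynomial orbit. Take a weak limit of its distribution. Under this limit the terms are pairwise independent, each with law $\nu$. By the strong law of large numbers for pairwise independent variables, almost every orbit is $\nu$-equidistributed along every arithmetic progression.

Theorem~\ref{thm:leibman} now shows that $\nu$ is the invariant measure on a closed orbit of a connected group $H\le G$. In particular, $H$-invariant functions in $L^2(\nu)$ are constant. The group $H$ acts coordinatewise and preserves each $\nu_i$.

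\emph{Step 3: moving the solution.}
For tuples of unimodular functions on the $M_i$, define $N$ and $\partial$ using $\nu_i$ and $\nu$. The inequality $\partial\le2N$ still holds. For continuous tuples, $N$ and $\partial$ are the limits of their values on the pullbacks to $\Fp$. So Corollary~\ref{cor:gap} applies to continuous tuples of size less than $100\eta$.

Let $\Omega=(\omega_i)_i$. For $a\in H$, let $\Omega_a$ have entries $y\mapsto\omega_i(ay)\overline{\omega_i(y)}$. By \eqref{eq:model}, $\partial(\Omega_a)\le2\partial(\Omega)\le4\eta$. The continuous function $a\mapsto N(\Omega_a)$ therefore takes no value in $(20\eta,100\eta)$. It vanishes at the identity and $H$ is connected, so
\begin{equation}\label{eq:orbit}
 N(\Omega_a)\le20\eta\qquad\text{for all }a\in H .
\end{equation}

\emph{Step 4: eigenfunctions.}
Let $K_i$ be the orthogonal projection onto $\omega_i$ in $L^2(\nu_i)$. The group $H$ acts by conjugation on the direct sum of the spaces of Hilbert--Schmidt operators on the $L^2(\nu_i)$. The projections onto two unimodular functions $\omega,\omega'$ have squared distance $2-2|\langle\omega,\omega'\rangle|^2\le2\sigma(\omega\overline{\omega'})^2$. By \eqref{eq:orbit}, the orbit of $(K_i)_i$ stays within $30\eta$ of $(K_i)_i$.

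Let $(A_i)_i$ be the element of least norm in the closed convex hull of this orbit. Each $A_i$ is self-adjoint and commutes with $H$. The numbers $\alpha_i=\|A_i-K_i\|_{HS}$ satisfy $\sum_i\alpha_i^2\le(30\eta)^2\le1/16$. Hence $A_i$ has a simple eigenvalue $\lambda_i\ge3/4$. A corresponding unit eigenvector $\chi_i$ is an eigenfunction of $H$. Its modulus is invariant, so $|\chi_i|=1$.

From $\lambda_i\chi_i=K_i\chi_i+(A_i-K_i)\chi_i$, the component of $\chi_i$ orthogonal to $\omega_i$ has norm at most $4\alpha_i/3$. Thus $\sigma(\omega_i\overline{\chi_i})\le2\alpha_i$. The tuple $\chi=(\chi_i)_i$ satisfies
\[
 N(\Omega\overline\chi)\le60\eta,\qquad\partial(\chi)\le122\eta<\sqrt2 .
\]
So $\prod_i\chi_i$ is an eigenfunction of $H$ with nonzero integral. It is therefore invariant, hence constant, and $\partial(\chi)=0$.

\emph{Step 5: return to $\Fp$.}
Approximate $\chi$ by a continuous unimodular tuple $\chi'$ with $\partial(\chi')<100^{-k}\eta$ and $N(\Omega\overline{\chi'})<61\eta$. For large $p$, the same inequalities hold for the pullbacks to $\Fp$. By Lemma~\ref{lem:crude}, the pullback of $\chi'$ is within $\eta$ of an exact tuple $X$. Together with \eqref{eq:model}, this gives $N(\Phi\overline X)\le82\eta$, a contradiction.
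\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} under {\rm(i)} or {\rm(ii)}]
If $k>\sqrt p/2$, then (ii) implies (iii), which is treated in Section~\ref{sec:many}. So let $k\le\sqrt p/2$. Let $f_1,\dots,f_k$ be the components in \eqref{eq:decomposition} belonging to $D$, and put $\Phi=(e(f_i))_i$. Since $e(f)=1$, we have $\partial(\Phi)\le2\pi\sqrt\eps$ by \eqref{eq:lift}.

For small $c$, there is an exact $X=(\chi_i)_i$ with $N(\Phi\overline X)^2\le\kappa/(2k)$. This follows from Proposition~\ref{prop:connected} under (i), and from Lemma~\ref{lem:crude} under (ii). Write $e(f_i)\overline{\chi_i}=e(w_i)$ with $\sum_i\Var w_i\le\kappa/(32k)$. Then $\sum_i(f_i-w_i)\circ\ell_i$ is constant modulo $1$. Adding a suitable constant and using \eqref{eq:integer}, we obtain $g_0\in\Lambda_D$ with
\[
 \|f-g_0\|^2\le2\Bigl(\eps+\sum_i\Var w_i\Bigr)\le\frac\kappa k .
\]
Apply Proposition~\ref{prop:sparse} to $f-g_0$, and take $g=g_0+h$.
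\end{proof}

\section{The case of many directions}\label{sec:many}

Under condition (iii) we locate the erroneous points as linear components of a curve with many rational points. This idea goes back to Sz\H onyi \cite{Szonyi}. We use the following bound: an absolutely irreducible affine plane curve of degree $\delta$ with $1<\delta<p$ has at most $\delta(\delta+p-1)/2$ points in $\Fp^2$. For curves defined over $\Fp$ it is due to St\"ohr and Voloch \cite[Theorem 0.1]{SV}. Any other curve has at most $\delta^2$ such points by B\'ezout's theorem.

\begin{lemma}\label{lem:legendre}
Let $a\colon\Fp\to\Z$ be nonzero with $\sum_ta(t)=0$. If $a$ agrees modulo $p$ with a polynomial of degree at most $p/5$, then $\Var a\ge p/4$.
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol, and let $b=(\chi*a)/p$, with unnormalized convolution. As $(p-1)/2+p/5<p-1$, the function $b$ is integer-valued. The evaluation of the Gauss sum gives $\chi*b=\pm a$ and $\sum_tb(t)^2=\Var a$.

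If the first moment $\sum_tb(t)t^s$ which is nonzero modulo $p$ had $s<p/4$, then $\chi*b$ would have degree $(p-1)/2-s>p/5$. So all moments with $s<p/4$ vanish. By the Vandermonde determinant, $b$ is divisible by $p$ or is nonzero at $p/4$ or more points. Since $b\ne0$, both cases give $\sum_tb(t)^2\ge p/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} under {\rm(iii)}]
Subtracting a multiple of a $D$-line, we may assume that $|\sum_zf(z)|\le p/2$. Index all directions but one by $y\in\Fp$, with $\ell_y(a,b)=ya+b$, and let $\rho=\lfloor p/200\rfloor$. We have $\sum_{d\notin D}\Var\pi_{d,f}\le cp$. By \eqref{eq:integer}, at least $0.9p$ values of $y$ satisfy $\sum_t|\pi_{y,f}(t)|\le\rho$; call them \emph{good}. Put
\[
 R(U,V)=\prod_{(a,b)\in\Fp^2}(1-aU-bV)^{f(a,b)}\in\Fp[[U,V]].
\]
For good $y$,
\[
 R(yX,X)=\prod_t(1-tX)^{\pi_{y,f}(t)}=\frac{A_y(X)}{B_y(X)},
\]
where $A_y$ and $B_y$ split over $\Fp$ and have degree at most $\rho$.

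Counting coefficients gives nonzero $A,B\in\Fp[U,V]$ of degree at most $3\rho$ such that $BR-A$ has order greater than $4\rho$. For good $y$, comparing degree and order yields
\begin{equation}\label{eq:pade}
 B(yX,X)A_y(X)=A(yX,X)B_y(X).
\end{equation}
Cancel the greatest common divisor of $A$ and $B$. Then \eqref{eq:pade} still holds for a set $Y$ of at least $0.8p$ values of $y$. The series $BR-A$ vanishes on the corresponding lines through the origin, so it has order at least $0.8p$.

Let $C$ be an absolutely irreducible factor of $A$, of degree $\delta$ and with multiplicity $m$ at the origin. Its intersection number with $B$ at the origin equals that with $BR-A$, so it is at least $0.8pm$. By B\'ezout's theorem it is at most $3\rho\delta$. Hence $m\le\delta/50$.

The polynomial $C^*(y,X)=X^{-m}C(yX,X)$ is irreducible and has degree $\delta-m<p$ in $X$. Its resultant with $\partial C^*/\partial X$ is a nonzero polynomial in $y$ of degree at most $2\delta^2$. Discard the at most $2\delta$ values of $y$ at which the leading or constant coefficient of $C^*$ vanishes. For every other $y$, the number of distinct roots of $C^*(y,X)$ is at least $\delta-m$ minus the order of the resultant at $y$.

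By \eqref{eq:pade}, each such root with $y\in Y$ gives a point of $C$ which is rational or lies on $B=0$. So the number of rational points of $C$ is at least
\[
 (0.8p-2\delta)(\delta-m)-2\delta^2-3\rho\delta\ge0.7p\delta .
\]
The bound quoted above forces $\delta=1$. Thus $C$ is a line defined over $\Fp$, and $m=0$. The same argument applies to the factors of $B$. Therefore
\[
 \frac AB=\prod_{(a,b)\ne(0,0)}(1-aU-bV)^{u(a,b)}
\]
with integers $u(a,b)$ whose absolute values sum to at most $6\rho$. Choose $u(0,0)$ so that $\sum u=\sum f$. A good direction shows that $|\sum f|\le\rho$, so $\sum|u|\le13\rho\le p/15$.

Let $g=f-u$. By \eqref{eq:pade} and unique factorization, $\pi_{y,g}=0$ for $y\in Y$. By Lemma~\ref{lem:degree}, every $\pi_{d,g}$ has degree at most $p/5$ modulo $p$. For $d\notin D$ we have
\[
 \Var\pi_{d,g}\le\bigl(\sqrt{cp}+\sqrt p/15\bigr)^2<p/4 ,
\]
so $\pi_{d,g}=0$ by Lemma~\ref{lem:legendre}. Hence $g\in\Lambda_D$. Finally, two points lie on at most one line, so
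\[
 \sum_{D\text{-lines }L}u(L)^2\le k\sum u^2+\Bigl(\sum|u|\Bigr)^2\le\Bigl(k+\frac p{15}\Bigr)\sum u^2\le\frac p2\sum u^2 .
\]
By \eqref{eq:linesums}, $\|u\|^2\le2\eps_D(u)=2\eps$.
\end{proof}

\section{A stable second-moment argument}\label{sec:moment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rounding} to $\one_S$. Put $\delta=\|\one_S-g\|\le2\sqrt\eps$ and $\mu=\E g\in\frac1p\Z$. We may assume that $\delta\le1/10$. It suffices to find $S_0$ with $|S\mathbin\triangle S_0|\le10\delta p^2$ such that $g-\one_{S_0}$ is an integer combination of $D$-lines.

Pointwise, $g^2-g\le2(g-\one_S)^2$. Hence the components $g_1,\dots,g_k$ of $g$ satisfy
\begin{equation}\label{eq:comparison}
 \sum_i\Var g_i=\Var g\le\mu(1-\mu)+2\delta^2<0.3 .
\end{equation}
If the $i$th direction is not mod-special, write $g_i=h_i-\mu_i$, where $h_i$ is integer-valued and $\mu_i=\E h_i\in[-\frac12,\frac12]$. By Proposition~\ref{prop:exact} there are two cases.

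\emph{No mod-special direction.}
Here $g=n+\sum_ih_i\circ\ell_i$ with $n\in\Z$. Put $t_i=|\mu_i|$, ordered so that $t_1\ge t_2\ge\cdots$. Let $q(t)=t(1-t)$ for $0\le t\le1/2$, and $q(t)=1/4$ for $t>1/2$. This function is concave and subadditive, and $\mu(1-\mu)\le q(\sum_it_i)$. So \eqref{eq:comparison} gives
\[
 \sum_i(\E h_i^2-t_i)+\Bigl[\sum_iq(t_i)-q\Bigl(\sum_it_i\Bigr)\Bigr]\le2\delta^2 .
\]
The bracket and each $\E h_i^2-t_i$ are nonnegative.

Let $t'=\sum_{i\ge2}t_i$, and let $a$ and $b$ be the sums of the $t_i$ over odd and even $i$. Both are at least $x=\min(t'/2,1/4)$. By concavity, the bracket is at least
\[
 q(a)+q(b)-q(a+b)\ge2q(x)-q(2x)=2x^2 .
\]
Thus $t'\le2\delta$ and $\sum_{i\ge2}\E h_i^2\le2\delta+2\delta^2$. So $\one_S=n+h_1\circ\ell_1$ outside a set of density at most $2\delta+3\delta^2$. We take the union of parallel lines $S_0=\{n+h_1\circ\ell_1=1\}$.

\emph{Three mod-special directions.}
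Let them have indices $1,2,3$. For $i\le3$, let $s_i$ be the representative of $g_i$ modulo $1$ in $(-\frac12,\frac12)$. Since $pg_i$ is linear modulo $p$, the function $s_i$ takes each value $j/p$ with $|j|<p/2$ once. Hence $\E s_i=0$ and $\E s_i^2=(1-p^{-2})/12$. Now \eqref{eq:comparison} becomes
\[
 \sum_{i\le3}\E(g_i^2-s_i^2)+\sum_{i>3}\Var h_i
 +\Bigl[\Bigl(\mu-\frac12\Bigr)^2-\frac1{4p^2}\Bigr]\le2\delta^2 ,
\]
and again every term is nonnegative.

Where $g_i\ne s_i$, we have $g_i^2-s_i^2\ge1-2|s_i|$. The values of $1-2|s_i|$ are $\frac1p,\frac1p,\frac3p,\frac3p,\dots$, so any $m$ of them sum to at least $m^2/(2p)$. Thus $\PP(g_i\ne s_i)\le2\delta$ for $i\le3$. By \eqref{eq:integer}, $\sum_{i>3}\E|h_i|\le4\delta^2$. Also $|\mu-\beta_0|\le\sqrt2\,\delta$ for one of the two numbers $\beta_0=\frac12\pm\frac1{2p}$.

Put $\beta=\mu-\sum_{i>3}\mu_i\in\frac1p\Z$, and let $s_3'$ be the representative of $s_3+\beta-\beta_0$ in $(-\frac12,\frac12)$. Define
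\[
 F=\beta_0+s_1\circ\ell_1+s_2\circ\ell_2+s_3'\circ\ell_3 .
\]
Then
\[
 g-F=\sum_{i\le3}(g_i-s_i)\circ\ell_i+\sum_{i>3}h_i\circ\ell_i+(s_3+\beta-\beta_0-s_3')\circ\ell_3 .
\]
This is an integer combination of $D$-lines. Its support has density at most $6\delta+4\delta^2+|\beta-\beta_0|\le(6+\sqrt2)\delta+8\delta^2$.

In particular $F$ is integer-valued. It has mean $\beta_0$ and variance $(1-p^{-2})/4=\beta_0(1-\beta_0)$, so $\E(F^2-F)=0$. Therefore $F=\one_{S_0}$ for a set $S_0$ with exactly three special directions. Since $\PP(g\ne\one_S)\le\delta^2$, we obtain $|S\mathbin\triangle S_0|\le10\delta p^2$.
\end{proof}

\section{Sets showing that the bounds are sharp}\label{sec:examples}

We call a set \emph{standard} if it has at most three special directions. A standard set is a union of parallel lines or has density $\frac12\pm\frac1{2p}$.

First let $S$ be the union of $\alpha p$ horizontal and $\alpha p$ vertical lines, with $\alpha\le1/10$, and let $D$ consist of these two directions. Then $\eps_D(S)=\alpha^2(1-\alpha)^2$. In every direction, at least $(1-\alpha)p$ lines meet $S$ in between $\alpha p$ and $2\alpha p$ points. So $S$ differs from every standard set in at least $\sqrt{\eps_D(S)}\,p^2$ points, and the factor $\sqrt\eps$ cannot be improved.

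\begin{proposition}
For all large $k$, and all primes $p$ large in terms of $k$, the following hold.
\begin{enumerate}
\item There are $S$ and $D$ with $|D|=k$ and $\eps_D(S)=O(1/k)$ such that $\|\one_S-g\|^2>4\eps_D(S)$ for every $g\in\Lambda_D$.
\item There are $S$ and $D$ with $|D|=k$ and $\eps_D(S)=O((\log k)^2/k)$ such that $S$ differs from every standard set in at least $p^2/20$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $S=I\times I$, where $I$ is an interval of density $\alpha$. The normalized Fourier coefficients satisfy $|\widehat{\one_I}(\xi)|\le1/(2|\xi|)$ for $0<|\xi|<p/2$. The quantity $\eps_D(S)$ is the sum of $|\widehat{\one_I}(\xi)\widehat{\one_I}(\xi')|^2$ over the nonzero $(\xi,\xi')$ for which the form $\xi x+\xi'y$ does not belong to a direction of $D$.

(1) Let $T=\lfloor\sqrt k/3\rfloor$ and $10/T\le\alpha\le11/T$. Let $D$ contain the directions of all forms with $|\xi|,|\xi'|\le T$. Then
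\[
 \eps_D(S)\le\alpha/T\le\alpha^2/10=O(1/k).
\]
Suppose that $g\in\Lambda_D$ and $\|\one_S-g\|\le\alpha$, so that $\|g\|^2\le4\alpha^2$. A mod-special direction with a linear projection would contribute variance at least $(1-p^{-2})/12$. By Proposition~\ref{prop:exact}, $g$ therefore has no mod-special direction. By \eqref{eq:integer}, $g$ is constant outside at most $8\alpha^2p$ lines, and the constant is $0$ because $\|g\|$ is small. Each line meets $S$ in at most $\alpha p$ points. Hence
\[
 \|\one_S-g\|^2\ge\alpha^2-8\alpha^3\ge\alpha^2/2>4\eps_D(S).
\]

(2) Let $\alpha=(p-1)/(2p)$. Let $D$ contain the two axes and the directions of all forms with $0<|\xi\xi'|\le T$. There are $O(T\log T)$ of these, so we may take $T$ of order $k/\log k$. Then
\[
 \eps_D(S)\le\sum_{|\xi\xi'|>T}(4\xi\xi')^{-2}=O\Bigl(\frac{\log T}T\Bigr)=O\Bigl(\frac{(\log k)^2}k\Bigr).
\]
The density of $S$ is less than $1/4$, so $S$ is far from the triangles and their complements. A union of parallel lines $S_0$ is equidistributed in at least one of the two axis directions. In that direction the component of $\one_S$ has variance $\alpha^3(1-\alpha)\ge1/20$. Hence $\|\one_S-\one_{S_0}\|^2\ge1/20$.
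\end{proof}

\end{document}
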